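\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of robust Hamiltonicity in families of Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_1,\ldots,G_n$ be graphs on a common set of $n$ vertices, each of minimum degree at least $n/2$. Anastos and Chakraborti found the threshold at which a random sparsification of such a family contains a Hamilton cycle with one edge from each graph. They did so by constructing an $O(1/n^2)$-spread measure on these cycles.

We give a short proof of their theorem, under the exact degree condition and including the families with a parity obstruction. We order the vertices and the colors at random and condition, using the local lemma, on every short block of the ordering spanning a path. A single lemma of this kind serves both the non-extremal and the extremal families.
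\end{abstract}

\maketitle

\section{Introduction}

An $n$-vertex graph is a \emph{Dirac graph} if all its degrees are at least $n/2$. For $n\ge3$ such a graph is Hamiltonian~\cite{Dirac}, and it is so in a robust way. S\'ark\"ozy, Selkow, and Szemer\'edi~\cite{SSS} showed that it has $\Omega(n)^n$ Hamilton cycles. Krivelevich, Lee, and Sudakov~\cite{KLS} showed that with high probability (whp) it stays Hamiltonian when each edge is kept independently with probability a large multiple of $\log n/n$.

\subsection{Transversals of Dirac families}
A \emph{Dirac family} is a collection $\GG=\{G_1,\ldots,G_n\}$ of Dirac graphs on one set $V$ of $n$ vertices. A \emph{colored pair} is an element $(e,c)$ of $\binom V2\times[n]$, and it is an \emph{edge} of $\GG$ if $e\in E(G_c)$. A \emph{Hamilton transversal} is a set of $n$ edges of $\GG$ that have distinct colors and form a Hamilton cycle on $V$.

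Joos and Kim~\cite{JK} proved that every Dirac family with $n\ge 3$ has a Hamilton transversal, and Cheng and Staden~\cite{CS} proved a stability version. Ferber, Han, and Mao~\cite{FHM} treated random sparsifications when the degrees exceed $n/2$ by a linear amount. At the exact Dirac bound, the thresholds were determined by Anastos and Chakraborti~\cite{AC}. Our purpose is to give a simpler proof of their result.

\subsection{Main results}
The statement has to account for a parity obstruction. A \emph{frame} is a triple $(A,B,C)$, where the \emph{sides} $A,B$ partition $V$ and $C\subseteq[n]$. A pair of vertices is \emph{crossing} if it meets both sides, and \emph{inner} otherwise. A colored pair $(e,c)$ is \emph{typical} if $e$ is crossing and $c\in C$, or $e$ is inner and $c\notin C$. Every cycle crosses an even number of times. So if $|C|$ is odd, every Hamilton transversal contains an atypical edge.

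Following~\cite{AC}, let $r(\GG)$ be the least number of atypical edges over all frames with $||A|-|B||\le1$ and $|C|$ odd. Call $\GG$ \emph{exceptional} if $r(\GG)\le0.1n^2$.

If $n$ is odd, then in each color every vertex of the larger side has a neighbor on both sides, so $r(\GG)\ge n^2/4$. If $n$ is even, then some color lies outside $C$, and each such color has at least $n/2$ crossing edges, so $r(\GG)\ge n/2$. If moreover $G_1=\cdots=G_n$, then every edge of $G_1$ is atypical in some color, and again $r(\GG)\ge n^2/4$.

\begin{theorem}[{\cite[Theorems 1.4, 1.5, and 1.7]{AC}}]\label{thm:threshold}
For some constant $\kappa$, every Dirac family $\GG$ satisfies the following.
\begin{enumerate}
\item[(a)] If $p\ge\kappa\log n/n$ and all the $G_c$ are intersected with one copy of $G(n,p)$, then whp a Hamilton transversal survives.
\item[(b)] If $p\ge\kappa\log n/n^2$ and each edge of $\GG$ is kept independently with probability $p$, then a Hamilton transversal survives with probability $1-e^{-p\,r(\GG)}+o(1)$. In particular, one survives whp if $n$ is odd or all the $G_c$ are equal.
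\end{enumerate}
\end{theorem}

\subsection{From spread measures to thresholds}
A random subset $X$ of a finite set $Z$ is \emph{$q$-spread} if $\Pr(S\subseteq X)\le q^{|S|}$ for all $S\subseteq Z$. Frankston, Kahn, Narayanan, and Park proved the following.

\begin{theorem}[\cite{FKNP}]\label{thm:FKNP}
There is a constant $\kappa_0$ with this property. Let $X\subseteq Z$ be $q$-spread with $|X|\le\ell$, and keep each element of $Z$ independently with probability $p\ge\kappa_0q\log\ell$. Then the kept set contains a possible value of $X$ with probability tending to $1$ as $\ell\to\infty$.
\end{theorem}

The substance of Theorem~\ref{thm:threshold} lies in the next statement, whose proof occupies the rest of the paper.

\begin{theorem}[{\cite[Theorems 1.10 and 1.11]{AC}}]\label{thm:spread}
Let $\GG$ be a Dirac family with $n$ sufficiently large.
\begin{enumerate}
\item[(a)] If $\GG$ is not exceptional, it has an $O(1/n^2)$-spread random Hamilton transversal.
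\item[(b)] If $\GG$ is exceptional, let $(A,B,C)$ attain $r(\GG)$ and let $f$ be any atypical edge. Then there is an $O(1/n^2)$-spread random set $X$ of typical edges such that $X\cup\{f\}$ is a Hamilton transversal.
\end{enumerate}
\end{theorem}

The implied constants are absolute, and the restriction to large $n$ is removed in Section~\ref{sec:remarks}. Each transversal receives probability at most $O(1/n^2)^{n-1}$, so we also recover the count of $\Omega(n)^{2n}$ Hamilton transversals from~\cite{AC}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:threshold}}]
For (a), take the random transversal of Theorem~\ref{thm:spread}. In the exceptional case, choose $f$ uniformly among the at least $n/2$ crossing edges of a fixed color outside $C$. A set of $s$ pairs has $n^s$ colorings, so forgetting the colors gives an $O(1/n)$-spread Hamilton cycle (see Lemma~\ref{lem:add}). Now apply Theorem~\ref{thm:FKNP}.

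For non-exceptional families, (b) follows from Theorems~\ref{thm:FKNP} and~\ref{thm:spread}(a), because $p\,r(\GG)\to\infty$. For an exceptional family, expose the $r=r(\GG)\ge n/2$ atypical edges first. With probability $(1-p)^r=e^{-pr}+o(1)$ none is kept, and then no transversal survives. Otherwise fix a kept one, $f$. The typical edges are still unexposed, so by Theorems~\ref{thm:FKNP} and~\ref{thm:spread}(b) they complete $f$ to a transversal whp.
\end{proof}

\subsection{Organization}
Section~\ref{sec:outline} describes the argument and its sources. Section~\ref{sec:block} proves our main tool, the block lemma. We apply it to non-extremal families in Section~\ref{sec:nonextremal} and to extremal ones in Section~\ref{sec:extremal}. A structural lemma needed there is proved in Section~\ref{sec:structure}.

\subsection{Notation}
We write $d_c(v,U)$ for the number of neighbors of $v$ in $U$ in the graph $G_c$. Similarly, $e_c(A)$ and $e_c(A,B)$ count the edges of $G_c$ inside $A$ and between $A$ and $B$. A set of edges is \emph{rainbow} if its colors are distinct. In a digraph, $N^+$ and $N^-$ denote out- and in-neighborhoods. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

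\section{Proof outline and two tools}\label{sec:outline}

Place the vertices and the colors around a cycle in independent random orders. Each vertex will use the color at its position for its outgoing edge. Cut the cycle into blocks of bounded length, with consecutive blocks sharing an end. Suppose the interior of every block can be rearranged to give a path. Then we obtain a Hamilton transversal in which nothing has moved more than a bounded distance, so it is about as spread as the random orders. Usually a small fraction of the blocks fail. We simply condition on there being no failure, and the local lemma shows that this costs only a constant factor for each prescribed vertex or color.

If $\GG$ has a weak expansion property, then a long random block rarely fails. If it does not, then for some frame almost all typical pairs are edges. In that case we first choose a few edges greedily, and then apply the same lemma with blocks of length one.

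This replaces the vortex, the color absorber, the cover-down step, and the rotation--extension argument of~\cite{AC}. It also merges the extremal cases of that paper into one completion lemma. We retain from~\cite{AC} the split into non-extremal and extremal families, the relocation of vertices between the sides, and the greedy treatment of the few bad vertices and colors.

Several other ingredients are borrowed. Attaching colors to vertices is the reduction of~\cite{FHM}. Random clusters of constant size were used to build spread measures by Kelly, M\"uyesser, and Pokrovskiy~\cite{KMP} and by Joos, Lang, and Sanhueza-Matamala~\cite{JLS}. The block lemma is a colored analogue of their results, with a more direct proof. That proof combines the local lemma for permutations~\cite{ES,LS} with the bound of~\cite{HSS} on the conditioned distribution, which has been a source of spread measures before~\cite{JP,DKP}. The local lemma is applied to random blocks for a different problem in~\cite{KW}. In Section~\ref{sec:nonextremal} we use random layers joined by matchings, and two-vertex certificates for the failure of Hall's condition, as H\"aggkvist and Thomason did~\cite{HT} (see also~\cite{DeB}). We combine these with a simple form of absorption~\cite{RRS}.

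For large $n$, the only results we quote in proving Theorem~\ref{thm:spread} are Hall's theorem and McDiarmid's inequality~\cite{McD}. The latter says that if $g$ is a function of $N$ independent variables, each of which affects it by at most $\lambda$, then $\Pr(|g-\mathbb Eg|\ge s)\le2e^{-2s^2/(N\lambda^2)}$. We also use that spreads add.

\begin{lemma}\label{lem:add}
Let $X_1,\ldots,X_T\subseteq Z$ be chosen at random one after another, and fix $w_1,\ldots,w_T:Z\to[0,\infty)$. Suppose that $\Pr(S\subseteq X_j)\le\prod_{z\in S}w_j(z)$ for all $S$ and $j$, given any outcome of the earlier steps. If $\sum_jw_j(z)\le q$ for all $z$, then $\bigcup_jX_j$ is $q$-spread.
\end{lemma}

\begin{proof}
We have $\Pr(S\subseteq\bigcup_jX_j)\le\sum_{g:S\to[T]}\prod_{z\in S}w_{g(z)}(z)=\prod_{z\in S}\sum_jw_j(z)$.
\end{proof}

For instance, suppose step $j$ picks one element uniformly from at least $N$ options, all lying in a fixed set $Z_j$. Then we may take $w_j=1/N$ on $Z_j$ and $w_j=0$ elsewhere.

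\section{The block lemma}\label{sec:block}

Let $\DD=\{D_1,\ldots,D_m\}$ be loopless digraphs on a set $W$ of $m$ vertices. The elements of $\Omega=W\times[m]$ are called \emph{tokens}. We make $\Omega$ a digraph by putting $(x,c)\to(y,c')$ whenever $xy$ is an arc of $D_c$.

\begin{definition}[Linked family]
A sequence of tokens $z_0,\ldots,z_k$ is \emph{traversable} if $z_1,\ldots,z_{k-1}$ can be permuted so that each term of the sequence sends an arc to the next. The family $\DD$ is \emph{$(k,\eta)$-linked} if independent uniform tokens $z_0,\ldots,z_k$ fail to be traversable with probability at most $\eta$, even conditioned on any value of any one of their $2k+2$ coordinates.
\end{definition}

\begin{lemma}[Block lemma]\label{lem:block}
Let $1/m\ll1/K\le1$. Suppose that $m=k_1+\cdots+k_J$, where $1\le k_j\le K$ and $\DD$ is $(k_j,\frac1{200K})$-linked for every $j$. Then there is a $(128K/m^2)$-spread random set of colored arcs that forms a directed Hamilton cycle using each color once.
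\end{lemma}

\begin{proof}
Let $(x_i)_{i\in\mathbb Z_m}$ and $(c_i)_{i\in\mathbb Z_m}$ be independent uniform orderings of $W$ and $[m]$, and put $z_i=(x_i,c_i)$. Cover $\mathbb Z_m$ by intervals of $k_1+1,\ldots,k_J+1$ positions, called \emph{blocks}, so that consecutive blocks share an end. Independent tokens $z_0,\ldots,z_{k_j}$ have distinct vertices and distinct colors with probability at least $1/2$, also when one coordinate is given. Hence a block fails to be traversable with probability at most $\frac1{100K}$, given any one of its coordinates.

A \emph{pattern} of size $s$ is an event that prescribes distinct values for $s$ of the $2m$ variables $x_i,c_i$. Its probability is at most $(e/m)^s$. A \emph{flaw} is a pattern that prescribes exactly the variables of one block and makes that block non-traversable. For a pattern $P$, let $\Gamma(P)$ be the set of flaws sharing a variable or a value with $P$.

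Each position lies in at most two blocks, so the flaws using a given variable have total probability at most $\frac1{50K}$. The same holds for the flaws using a given value, as we see by summing over its $m$ equally likely positions. Thus, if $P$ has size $s$,
\begin{equation}\label{eq:weight}
\sum_{Q\in\Gamma(P)}\Pr(Q)\le\frac{s}{25K}.
\end{equation}

For a set $\cB$ of flaws, let $\overline{\cB}$ be the event that none of them occurs. We first show that
\begin{equation}\label{eq:negative}
\Pr(P\cap\overline{\cB})\le\Pr(P)\Pr(\overline{\cB})\qquad\text{if }\cB\cap\Gamma(P)=\emptyset.
\end{equation}
Let $P'$ be any pattern on the same variables as $P$. Take a permutation $\pi$ of the vertices and of the colors that carries $P$ to $P'$ and fixes every value used by neither. Then $\pi$ maps $P\cap\overline{\cB}$ injectively into $P'\cap\overline{\cB}$. Indeed, a flaw of $\cB$ occurring in the image uses no value of $P$, and none of $P'$ since it has different variables. So its values are fixed by $\pi$, and it occurred already. Averaging over $P'$ gives \eqref{eq:negative}.

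Next we prove, by induction on $|\cB|$, that $\Pr(\overline{\cB})>0$ and that every pattern $P$ of size $s$ satisfies
\begin{equation}\label{eq:LLL}
\Pr(P\mid\overline{\cB})\le e^{4s/(25K)}\Pr(P).
\end{equation}
Flaws have size at most $4K$. So by induction, a flaw $Q$ has probability at most $2\Pr(Q)\le1/2$ given that any proper subset of $\cB$ is avoided. The chain rule then shows that $\Pr(\overline{\cB})>0$. Put $\cB_1=\cB\cap\Gamma(P)$ and $\cB_2=\cB\setminus\cB_1$. By \eqref{eq:negative} and the chain rule,
\[
\Pr(P\mid\overline{\cB})\le\frac{\Pr(P\mid\overline{\cB_2})}{\Pr(\overline{\cB_1}\mid\overline{\cB_2})}\le\frac{\Pr(P)}{\prod_{Q\in\cB_1}(1-2\Pr(Q))}.
\]
Now \eqref{eq:LLL} follows from \eqref{eq:weight}, since $1-2y\ge e^{-4y}$ for $0\le y\le1/4$.

Condition on no flaw occurring. By \eqref{eq:LLL}, a pattern of size $s$ now has probability at most $(4/m)^s$. Rearrange the interior of each block into a path. This gives a directed Hamilton cycle $H$ in which the arc leaving $x_i$ has color $c_i$ and enters some $x_j$ with $0<|i-j|\le K$ in the cyclic distance.

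Let $S$ be a rainbow set of $s$ arcs forming $\ell\le s$ disjoint paths. If $S\subseteq H$, there are at most $m^\ell(2K)^s$ possibilities for the positions of its vertices. Each possibility is a pattern on $s+\ell$ vertices and $s$ colors. Hence
\[
\Pr(S\subseteq H)\le m^\ell(2K)^s(4/m)^{2s+\ell}\le(128K/m^2)^s.
\]
If $S$ is a whole Hamilton cycle, the same count gives $m(2K)^m(4/m)^{2m}$, which also suffices. No other set $S$ can lie in $H$.
\end{proof}

\section{The non-extremal case}\label{sec:nonextremal}

Regard each $G_c$ as a symmetric digraph, so that the tokens are $\Omega=V\times[n]$. For $S,T\subseteq\Omega$, let $\mu(S)=|S|/|\Omega|$, and let $\rho(S,T)$ be the number of arcs from $S$ to $T$ divided by $|\Omega|^2$. Dirac's condition gives $\mu(N^\pm(z))\ge1/2$ for every token $z$.

\begin{definition}[Expanding family]
A family $\GG$ is \emph{$\alpha$-expanding} if $\rho(S,T)\ge\alpha$ whenever $\mu(S),\mu(T)\ge1/2-\alpha$.
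\end{definition}

\begin{lemma}[Sampling lemma]\label{lem:sample}
Let $1/k\ll\alpha\ll1$. Every $\alpha$-expanding Dirac family is $(k,k^{-2})$-linked.
\end{lemma}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:spread}(a) for $\alpha$-expanding families}]
Take $1/n\ll1/K\ll\alpha$ and write $n$ as a sum of terms equal to $K-1$ or $K$. By Lemma~\ref{lem:sample}, the block lemma applies. Forgetting the directions of the arcs at most doubles the spread.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:sample}}]
Put $\ell=\lceil6/\alpha\rceil$ and $L=3\ell^2$. We treat $z_0,\ldots,z_k$ as distinct \emph{points}, even if some are equal as tokens. Split $z_1,\ldots,z_{k-1}$ in advance into $2L+2\ell$ \emph{parts} of a common size $w$, leaving fewer than $2L+2\ell$ points over. Call the sets $N^\pm(z_i)$ and their complements in $\Omega$ \emph{test sets}.

\textbf{Step 1: Concentration.}
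With probability at least $1-k^{-2}$, all test sets $S,T$ and all distinct parts $P,Q$ satisfy
\begin{equation}\label{eq:sample}
\left|\frac{|S\cap P|}{w}-\mu(S)\right|\le\frac\alpha{10},\qquad
\left|\frac{e(S\cap P,T\cap Q)}{w^2}-\rho(S,T)\right|\le\frac\alpha{10},
\end{equation}
where $e(\cdot,\cdot)$ counts arcs. To see this, condition on the points that define $S$ and $T$, and on the point with the prescribed coordinate. The two ratios then have means within $3/w$ of $\mu(S)$ and $\rho(S,T)$, and each other point of $P\cup Q$ affects them by at most $1/w$. By McDiarmid's inequality, each of the $O_\alpha(k^2)$ conditions fails with probability at most $2e^{-\alpha^2w/400}$. From now on assume \eqref{eq:sample}.

\textbf{Step 2: Arcs and matchings between two parts.}
Let $h=\lfloor\alpha w/5\rfloor$, so that $\ell h\ge w+1$. Obtain $P',Q'$ from distinct parts $P,Q$ by deleting at most $h$ points from each. We claim the following.
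\begin{enumerate}
\item[(i)] If $S,T$ are in- or out-neighborhoods of points, there is an arc from $S\cap P'$ to $T\cap Q'$.
\item[(ii)] If $|P'|=|Q'|$, there is a perfect matching of arcs from $P'$ to $Q'$.
\end{enumerate}
For (i), expansion and \eqref{eq:sample} give $0.9\alpha w^2$ arcs, of which the deletions destroy at most $0.4\alpha w^2$.

If (ii) fails, then Hall's theorem gives nonempty sets $S_0\subseteq P'$ and $T_0\subseteq Q'$ with $|S_0|+|T_0|>(1-0.2\alpha)w$ and no arc from $S_0$ to $T_0$. Pick $u\in S_0$ and $v\in T_0$. The test sets $S=\Omega\setminus N^-(v)$ and $T=\Omega\setminus N^+(u)$ contain $S_0$ and $T_0$, respectively, and have measure at most $1/2$. By \eqref{eq:sample}, both $S\cap P$ and $T\cap Q$ have size at most $(1/2+0.1\alpha)w$. Together they therefore have fewer than $0.4\alpha w$ points outside $S_0\cup T_0$, so $e(S\cap P,T\cap Q)\le0.4\alpha w^2$. It also follows that $|S_0|,|T_0|\ge(1/2-0.3\alpha)w$, whence $\mu(S),\mu(T)\ge1/2-0.4\alpha$. Expansion and \eqref{eq:sample} now give $e(S\cap P,T\cap Q)\ge0.9\alpha w^2$, a contradiction.

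\textbf{Step 3: The path.}
Call $2L$ of the parts $V_1,\ldots,V_{2L}$, and group the other parts into $\ell$ \emph{reserve pairs}. Let $R$ consist of the points of the reserve pairs and the leftover points, so that $|R|\le3\ell w\le Lh$.

By (i), we can greedily choose disjoint arcs $a_v\to b_v$, one for each $v\in R$, such that $a_v\to v\to b_v$. We take each of them from $V_{2i-1}$ to $V_{2i}$ for some $i$, with at most $h$ arcs for each $i$. By (ii), they extend to perfect matchings from $V_j$ to $V_{j+1}$ for all $j<2L$. These matchings form $w$ disjoint paths covering $V_1\cup\cdots\cup V_{2L}$.

Join $z_0$, these $w$ paths, and $z_k$ into a single path by $w+1$ disjoint links $u\to a\to b\to u'$. Here the arc $a\to b$ is found by (i) in a reserve pair, and no reserve pair is used more than $h$ times. Finally, insert each unused $v\in R$ between $a_v$ and $b_v$. The resulting path goes from $z_0$ to $z_k$ through all the points.
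\end{proof}

\section{Extremal families}\label{sec:extremal}

Given a frame, a \emph{hole} is a typical colored pair that is not an edge of $\GG$.

\begin{definition}[$\eps$-frame]
A frame $(A,B,C)$ is an \emph{$\eps$-frame} if
\begin{enumerate}
\item[(F1)] $||A|-|B||\le\eps n$ and there are at most $\eps n^3$ holes;
\item[(F2)] every vertex lies in at least $n^2/100$ typical edges;
\item[(F3)] $e_c(A,B)\ge n^2/100$ for $c\in C$, and $e_c(A),e_c(B)\ge n^2/100$ for $c\notin C$.
\end{enumerate}
\end{definition}

\begin{lemma}[Structure lemma]\label{lem:structure}
Let $1/n\ll\alpha\ll\eps\ll1$. A Dirac family that is not $\alpha$-expanding has an $\eps$-frame with $|A|\ge|B|$ and the following property. If $|A|\ge|B|+2$, then every vertex of $A$ lies in fewer than $n^2/50$ atypical edges.
\end{lemma}

We prove this in Section~\ref{sec:structure}. For a rainbow set $F$ of edges, let $2t(F)$ be the number of crossing edges of $F$ plus the number of colors of $C$ not used by $F$. If typical edges complete $F$ to a Hamilton transversal, then that transversal crosses $2t(F)$ times. The number of edges it adds inside a side $U\in\{A,B\}$ is therefore
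\[
q_U(F):=|U|-t(F)-|\{\text{edges of $F$ inside }U\}|.
\]
Call a rainbow matching $M$ \emph{feasible} if $|M|\le\eps n$, the number $t(M)$ is a positive integer, and $q_A(M),q_B(M)\ge0$. These counting conditions turn out to be sufficient.

\begin{lemma}[Completion lemma]\label{lem:complete}
Let $1/n\ll\eps\ll1$, and let $M$ be a feasible matching for an $\eps$-frame of a family of $n$ graphs on $V$. Then there is an $O(1/n^2)$-spread random set $X$ of typical edges such that $M\cup X$ is a Hamilton transversal.
\end{lemma}

We first finish the proof of Theorem~\ref{thm:spread} from these two lemmas. Throughout, $b=|C|$ and $1/n\ll\alpha\ll\eps\ll1$, with $\alpha$ and $\eps$ absolute constants. Note that
\begin{equation}\label{eq:single}
\text{if $|A|=|B|$ and $b\ge n/2$ is odd, then every atypical edge is feasible.}
\end{equation}
Indeed, $t=(b+1)/2$ for a crossing edge and $t=(b-1)/2$ for an inner one, while $(b+1)/2\le n/2$.

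\subsection{Exceptional families}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:spread}(b)}]
Here $n$ is even and $|A|=|B|$. In color $c$, a vertex lies in at least $n/2$ edges. It lies in exactly $n/2$ typical pairs if $c\in C$, and in $n/2-1$ otherwise. Summing over all vertices and colors gives
\begin{equation}\label{eq:holes}
|\{\text{holes}\}|\le r(\GG)-(n-b)n/2\le0.1n^2-(n-b)n/2.
\end{equation}
Hence $b\ge0.8n$. Moreover (F1)--(F3) hold, the tightest bound being $\binom{n/2}2-0.1n^2\ge n^2/100$. By \eqref{eq:single}, Lemma~\ref{lem:complete} applies to $M=\{f\}$.
\end{proof}

\subsection{Non-exceptional families}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:spread}(a) for families that are not $\alpha$-expanding}]
Take the frame from Lemma~\ref{lem:structure} and put $d=|A|-|B|$. By Lemmas~\ref{lem:add} and~\ref{lem:complete}, it is enough to find an $O(1/n^2)$-spread feasible matching $M$.

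\textbf{Case I: $b\ge n/2$, $d=0$, and $b$ is odd.}
There are at least $r(\GG)>0.1n^2$ atypical edges. Choose one uniformly and use \eqref{eq:single}.

\textbf{Case II: $b\ge n/2$, and $d\ge1$ or $b$ is even.}
Let $j\in\{d-1,d\}$ have the parity of $b$, so that $j\ge0$. Any rainbow matching of $j$ edges inside $A$ with colors in $C$ is feasible. Indeed, $t=(b-j)/2$ is a positive integer, $2q_A=(n-b)+(d-j)\ge0$, and the even number $2q_B=(n-b)-(d-j)$ is at least $-1$.

Choose the $j$ edges one at a time, uniformly among those available. In each color, every vertex of $A$ has at least $d/2$ neighbors in $A$. So the unused colors of $C$ always have at least $(n/2-d)\,dn/8\ge dn^2/17$ edges inside $A$. Earlier edges exist only if $d\ge2$, and then by Lemma~\ref{lem:structure} they meet at most $2d\cdot n^2/50$ of these. Each of the at most $d$ steps thus has at least $dn^2/60$ options, and $M$ is $(60/n^2)$-spread by Lemma~\ref{lem:add}.

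\textbf{Case III: $b<n/2$.}
We take one crossing edge if $b$ is odd, and two disjoint ones if $b$ is even, with distinct colors outside $C$. Such a matching is feasible, as $1\le t\le n/4+1$.

Split $[n]\setminus C$ into sets $C',C''$ of size at least $\lfloor n/4\rfloor$. Let $E''$ be the set of crossing edges with colors in $C''$, and let $u\in B$ lie in the most edges of $E''$. In each color, every vertex of $B$ has a neighbor in $A$. So at least $(|B|-1)|C'|\ge n^2/10$ crossing edges avoid $u$ and have a color in $C'$. Choose the first edge uniformly among them, and call its ends $x\in B$ and $y\in A$.

The second edge, if needed, is chosen uniformly among the $N$ edges of $E''$ that avoid $x$ and $y$. It remains to check that $N\ge n^2/20$. If $d\ge1$, every vertex of $B$ has two neighbors in $A$ in each color, so $N\ge(|B|-1)|C''|$. If $d=0$, every vertex of $A$ has a neighbor in $B$ in each color, so at least $(|A|-1)|C''|$ edges of $E''$ avoid $y$. All but $N$ of them contain $x$. But $x$ lies in no more edges of $E''$ than $u$ does, and $u$ lies in at most $N+|C''|$. Hence $2N\ge(|A|-2)|C''|$, as required.
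\end{proof}

\subsection{Completing a feasible matching}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:complete}}]
Let $\delta=10^{-4}$ and $\eps\ll\delta$. A vertex or color is \emph{bad} if it lies in more than $\sqrt\eps n^2$ holes. There are at most $2\sqrt\eps n$ bad vertices and $\sqrt\eps n$ bad colors. Each of the sets $C$ and $\overline C=[n]\setminus C$ is called \emph{scarce} if it has fewer than $\delta n$ elements.

\textbf{Step 1: Use up everything that is bad or scarce.}
Starting from $F=M$, we add typical edges to $F$, each chosen uniformly among those allowed. This leaves $t=t(F)$ unchanged, and $q_A(F)+q_B(F)$ always equals the number of unused colors of $\overline C$. A vertex is \emph{fresh} if it is not bad and not yet covered by $F$.
\begin{enumerate}
\item[(i)] For each unused color $c$ that is bad or belongs to a scarce set, add an edge of color $c$ between two fresh vertices. If $c\notin C$, take this edge inside a side $U$ with $q_U(F)>0$.
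\item[(ii)] Then, for each bad vertex $v$, add edges of unused colors from $v$ to fresh vertices until $v$ has degree two.
\end{enumerate}
At all times $|F|\le2\delta n$, and at most $5\delta n$ vertices are not fresh. By (F2) and (F3), each choice has at least $n^2/100-7\delta n^2\ge n^2/200$ options. The list of choices is determined by $M$. An edge can be an option at most once for its color and twice for each of its ends. So $F\setminus M$ is $(1000/n^2)$-spread by Lemma~\ref{lem:add}.

The final $F$ is a rainbow union of disjoint paths. Write $q_A,q_B$ for its final values and $b'$ for the number of unused colors of $C$. We record what the construction gives.
\begin{itemize}
\item If $\overline C$ is scarce, then $q_A=q_B=0$.
\item If $\overline C$ is not scarce, then $q_A,q_B\ge\delta n/4$. Indeed, they started within $2\eps n$ of each other with sum at least $(\delta-\eps)n$, and we added only $O(\sqrt\eps n)$ inner edges.
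\item If $C$ is scarce, then $b'=0$. Since (ii) added only inner edges, the $2t$ crossing edges of $F$ lie in distinct paths.
\item If $C$ is not scarce, then $2t\ge(\delta-\eps)n$ and $F$ has only $O(\sqrt\eps n)$ crossing edges.
\end{itemize}

\textbf{Step 2: Close up a cycle, ignoring the holes.}
We extend $F$ to a Hamilton cycle of the complete graph on $V$ in which exactly $b'$ of the new pairs are crossing. Regard uncovered vertices as paths of length zero. Suppose that $k$ of the paths are \emph{mixed}, with one end on each side, and that $a_U$ of them have both ends in $U$. Summing $2-\deg_F(v)$ over $v\in U$ gives $2a_U+k=2q_U+b'$. Hence $b'-k$ is even and $a_A,a_B\ge(b'-k)/2$.

If $C$ is scarce, then $k=2t\ge2$. Join the mixed paths into a cycle by inner pairs, alternately in $A$ and in $B$. If $C$ is not scarce, then $b'>k$. Form $(b'-k)/2$ further mixed paths, each by joining a path with both ends in $A$ to one with both ends in $B$. Then join all $(b'+k)/2$ mixed paths into a cycle by crossing pairs. In either case, splice each remaining path into a new pair that has an end on the same side as the ends of that path. This does not change the number of new crossing pairs.

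The Hamilton cycle so obtained crosses $2t$ times. Orient it, and sort its new arcs into four \emph{classes} according to the sides of their tails and heads. The two inner classes have sizes $q_A$ and $q_B$. The two crossing classes are empty if $C$ is scarce, and have size $t-O(\sqrt\eps n)$ otherwise. So each class is empty or has at least $\delta n/4$ arcs. Give each class as many unused colors as it has arcs, taking them from $C$ for the crossing classes and from $\overline C$ for the inner ones. This distributes all the unused colors.

\textbf{Step 3: Resample the classes.}
Treat the nonempty classes one at a time. Delete the $m\ge\delta n/4$ arcs of the class from the current cycle, and let $W$ be the set of the $m$ directed paths that remain. For each color $c$ of the class, define a digraph $D_c$ on $W$. It has the arc $PQ$ if $P\ne Q$ and the last vertex of $P$ is adjacent in $G_c$ to the first vertex of $Q$.

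All the colored pairs in question are typical. By Step~1, none of their vertices or colors is bad. So once one of $P,Q,c$ is fixed, at most $2\sqrt\eps n^2+m\le m^2/200$ choices of the other two fail to give an arc. The family of the $D_c$ is therefore $(1,\frac1{200})$-linked. Lemma~\ref{lem:block} with $K=1$ reconnects the paths into a directed Hamilton cycle, by typical edges of $\GG$ that use each color of the class once. Each edge corresponds to at most two colored arcs, so these edges form a $(256/m^2)$-spread set. The other classes and $F$ are unaffected.

After at most four rounds we have a Hamilton transversal, and Lemma~\ref{lem:add} gives the required spread.
\end{proof}

\section{Finding a frame: Proof of Lemma~\ref{lem:structure}}\label{sec:structure}

The first step below is a colored version of the familiar description of Dirac graphs with a sparse pair of half-sized sets; compare~\cite[Lemma 2.1]{KLS}.

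\begin{proof}[{\bf Proof of Lemma~\ref{lem:structure}}]
Let $S,T\subseteq\Omega$ satisfy $\mu(S),\mu(T)\ge1/2-\alpha$ and $\rho(S,T)<\alpha$.

\textbf{Step 1: The sides.}
Some token $z=(x,c_0)\in S$ has $\mu(N^+(z)\cap T)<3\alpha$. Let $B$ consist of $\lceil n/2\rceil$ neighbors of $x$ in $G_{c_0}$, and let $A=V\setminus B$. Then $\mu((A\times[n])\setminus T)\le4\alpha$, so $\rho(S,A\times[n])\le5\alpha$. Writing $S_c=\{y:(y,c)\in S\}$ and $f_c=\sum_{y\in S_c}d_c(y,A)$, this says that $\sum_cf_c\le5\alpha n^3$.

Every vertex $y$ has degree at least $|B|$ in $G_c$, so it has at most $d_c(y,A)$ non-neighbors in $B$. Consider the pairs between $S_c\cap A$ and $S_c\cap B$. Counting the edges from their ends in $B$ and the non-edges from their ends in $A$ gives $|S_c\cap A|\,|S_c\cap B|\le f_c$. Thus some side $U$ contains all but at most $\sqrt{f_c}$ vertices of $S_c$. Consequently,
\[
g_c:=\min\{e_c(A),e_c(A,B)\}\le\sum_{y\in U}d_c(y,A)\le f_c+n\big(\lceil n/2\rceil-|S_c|+\sqrt{f_c}\big).
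\]
Since $\sum_c|S_c|\ge(1/2-\alpha)n^2$, the Cauchy--Schwarz inequality gives $\sum_cg_c=O(\sqrt\alpha n^3)$.

\textbf{Step 2: The colors.}
Let $C=\{c:e_c(A,B)\ge n^2/8\}$. For each side $U$, Dirac's condition gives $2e_c(U)+e_c(A,B)\ge n^2/4-n$. A color $c\in C$ therefore has at most
\[
n^2/4-e_c(A,B)\le\min\{2e_c(A)+n,\ e_c(A,B)\}
\]
holes. A color $c\notin C$ has at least $n^2/16-n/2$ edges inside each side. It has at most $e_c(A,B)+2n$ holes, and $e_c(A,B)<n^2/8\le2e_c(A)+n$. In both cases $c$ has at most $2g_c+3n$ holes, so there are $O(\sqrt\alpha n^3)$ holes in all.

\textbf{Step 3: Moving vertices.}
A vertex in fewer than $n^2/50$ typical edges lies in at least $n^2/3$ holes, so there are $O(\sqrt\alpha n)$ such vertices. Move each of them to the other side. Next, while the sides differ in size by at least two and the larger side has a vertex in at least $n^2/50$ atypical edges, move such a vertex. Each of these later moves reduces the imbalance, so there are $O(\sqrt\alpha n)$ moves altogether.

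Moving a vertex interchanges its typical and atypical edges, of which there are at least $n^2/2$ in total. It affects at most $n$ colored pairs at any other vertex or in any one color. So each vertex lies in at least $n^2/50$ typical edges just after its last move, or at the start if it never moves. At the end it still lies in $n^2/50-O(\sqrt\alpha n^2)$ of them, which gives (F2). Likewise, (F1) and (F3) follow from Step~2. Naming the larger side $A$, the stopping rule gives the last assertion of the lemma.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The following two observations are not needed for Theorem~\ref{thm:threshold}.

\subsection{Small families}
Theorem~\ref{thm:spread} holds for all $n\ge3$. For bounded $n$ we may enlarge the implied constant, so only existence is at issue. For part (a), this is the theorem of Joos and Kim.

For part (b), write $n=2h$, and let $k=n-b$, which is odd. By \eqref{eq:holes} there are at most $0.4h^2-kh$ holes, so $h\ge3$, $b\ge1.6h$, and $t=t(\{f\})\ge2$. Take a Hamilton cycle of the complete graph through $f$ that crosses $2t$ times and in which both pairs adjacent to $f$ are crossing. Color its other pairs typically with the remaining colors. Now randomly permute the vertices outside $f$ within their sides, and the remaining colors within $C$ and within $\overline C$.

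A given hole with color in $C$ appears with probability at most $1/(h(h-2))$. One with color outside $C$ appears with probability at most $1/\binom{h-2}2$ if $k\ge3$. If $k=1$, this probability is at most $1/\binom h2$, since the only possible inner pair other than $f$ lies on the side not containing $f$. The expected number of holes on the cycle is thus at most $(0.4h^2-3h)/\binom{h-2}2<1$ if $k\ge3$, and at most $(0.4h^2-h)/\binom h2<1$ if $k=1$. So some outcome is a Hamilton transversal.

\subsection{Edge-disjoint transversals}
The proof also gives \cite[Theorem 1.13]{AC}: for some constant $\zeta>0$, every Dirac family has at least $\min\{\zeta n^2,r(\GG)\}$ edge-disjoint Hamilton transversals. By taking $\zeta$ small and using~\cite{JK}, we may assume that $n$ is large. Suppose that fewer than this many transversals have been found as above, always with the same frame, and delete their edges. Each vertex and each color loses at most $2\zeta n^2$ edges.

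In the expanding case, the deletion raises the failure probability in Lemma~\ref{lem:sample} by at most $2(K+1)^2\zeta$, so the block lemma still applies. In the other cases, (F1)--(F3) were verified with room to spare and remain true, and Lemma~\ref{lem:complete} does not use Dirac's condition. Atypical edges are used only in $M$. Hence each choice loses at most $\zeta dn^2$ options in Case~II and at most $2\zeta n^2$ in Cases~I and~III, while in an exceptional family some atypical edge remains. In every case we find one more transversal.

\end{document}
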